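# Exact asymptotics of predictive information near an absorbing-state transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the information between the past and the future of the nonequilibrium Langevin model of Tchernookov and Nemenman, which has a cubic drift and a noise variance proportional to $x^\alpha$. The result is rigorous, holds for every $\alpha>2$, and has an error that vanishes uniformly across the critical crossover. At the transition, the information in a past of duration $t$ grows as $\max\{\frac12,\frac{\alpha-6}{4}\}\log t$, with an extra $\frac12\log\log t$ at $\alpha=8$. This corrects the coefficient reported earlier for $2<\alpha<4$. For $\alpha>8$, the information in the active phase overshoots its long-time value by an amount that diverges at the transition. The divergent terms are unchanged by monotone filters of finite memory, whether or not these are invertible.

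**Keywords:** phase transitions, information theory, multiplicative noise, aging

## 1 Introduction

Critical points are classified by quantities that survive changes in the microscopic description. Far from equilibrium it is often hard to decide which observable should supply these quantities. It is therefore attractive to use one that depends only on the probability law of the process.

Information theory offers a candidate. The differential entropy of a variable with density $p$, and the mutual information of two variables, are

$$h(Z)=-\int p\log p\,dz,\qquad I[A;Z]=h(Z)-h(Z|A). \tag{1}$$

We use natural logarithms. The mutual information between the past and the future of a process is called predictive information [1], and also effective measure complexity or excess entropy [2,3]. Bialek, Nemenman and Tishby [1] argued that the form of its divergence distinguishes classes of complex behavior.

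Tchernookov and Nemenman [4] proposed it as an order parameter for nonequilibrium transitions. They studied a Langevin equation with an absorbing state and noise exponent $2<\alpha<4$. After dropping the nonlinear drift, they reported the critical divergence $n\log t$, with $n=2(\alpha-1)/(\alpha-2)$, and a leading-order crossover formula.

Related results are available for exactly solvable processes. Granero-Belinchón, Roux and Garnier [5] found logarithmic growth of two-time information for self-similar signals with stationary increments. Kucha, Mishura and Ralchenko [6] obtained the long-time entropies of squared Bessel and Cox–Ingersoll–Ross processes from their explicit densities. For nonlinear transient diffusions, Keller, Kersting and Rösler [7] developed limit theorems in distribution. The alternative between Gaussian fluctuations and a frozen random time shift, which we meet below, belongs to that theory. Convergence in distribution, however, does not determine an entropy.

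Here we solve the model of Ref. [4] with its full drift, for all $\alpha>2$, up to an error that tends to zero. The logarithmic divergence is confirmed, but its coefficient is $1/2$, not $n$. It keeps this value up to $\alpha=8$ and varies continuously beyond. We also obtain the additive constants and the complete crossover. No explicit Green's function is needed, because we bound the entropy from below by the mean stretching rate of nearby trajectories.

## 2 The model

The dynamics is the Itô equation

$$dX_t=-X_t(X_t^2+\tau)\,dt+\sqrt2\,\sigma X_t^{\alpha/2}\,dW_t,\qquad X_0=x_0>0, \tag{2}$$

with $\sigma>0$ and $\alpha>2$. The active phase is $\tau<0$. For $\tau\ge0$ the system relaxes toward the absorbing state $x=0$.

As in Ref. [4], we separate the past from the future by a gap $s>0$ and write $T=t+s$. By the Markov property,

$$I_{\rm pred}(t,s)\equiv I\big[X_{[0,t]};X_{[T,\infty)}\big]=I[X_t;X_T]. \tag{3}$$

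The large time scale of the problem is

$$\ell(t)=\min\{t,1/|\tau|\}. \tag{4}$$

We call $\ell\to\infty$ the *critical limit*. In it $t\to\infty$ and $\tau\to0$, with no constraint on $\tau t$. Throughout, $|\tau|\le\tau_0$ for a small $\tau_0$. Unless stated otherwise, $\tau_0$ and the constants $C$ depend only on $\alpha,\sigma,x_0$.

Information is invariant under reparameterization, so we pass to the coordinate in which the noise is additive. Set

$$Y=\frac{\beta}{\sqrt2\sigma}X^{-1/\beta},\quad \beta=\frac{2}{\alpha-2},\quad n=\beta+2,\quad \lambda=\frac\tau\beta,\quad a=1-2\beta . \tag{5}$$

With $B=-W$ and $c=\beta^{-1}(\beta/\sqrt2\sigma)^{2\beta}$, Itô's formula gives

$$dY=b(Y)\,dt+dB,\qquad b(y)=\frac{n-1}{2y}+\lambda y+cy^a . \tag{6}$$

Since $a<1$, there is an $L>0$, independent of $\tau$, such that

$$b'\le L\ \text{ on }(0,\infty),\qquad |b'|\le L\ \text{ on }[1,\infty). \tag{7}$$

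We write $\Phi_u(y)$ for the flow of $\dot y=b(y)$. It obeys $\Phi_u(y)\ge ye^{\lambda u}$.

Let $\rho$ solve Eq. (6) with $c=0$, with the same noise and starting point. It is a time-changed Bessel process $\varrho$ of dimension $n$ (see Ref. [8], Ch. XI, for Bessel processes):

$$\rho_t=e^{\lambda t}\varrho_{\theta(t)},\qquad \theta(t)=\int_0^te^{-2\lambda u}du,\qquad \Delta^2(t)\equiv e^{2\lambda t}\theta(t)=\frac{e^{2\lambda t}-1}{2\lambda}. \tag{8}$$

Both $\theta$ and $\Delta^2$ are at least $\ell/C$. By comparison $Y\ge\rho$, and $\rho$ never vanishes because $n>2$. The drift grows at most linearly at infinity. Thus $Y$ stays in $(0,\infty)$ and has finite second moments.

## 3 Invariance under filtering

Reference [4] argued that predictive information is unaffected by temporally local filters that are asymptotically invertible. For the divergent terms in this model, monotonicity is enough.

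A *monotone filter of memory $m$* is a measurable functional $F$ of continuous paths of duration $m$ such that $F(x)\le F(x')$ when $x\le x'$, with strict inequality when $x<x'$ everywhere. Examples are a weighted running average, a running median and a running maximum. The readings are $F_u=F(X_{[u-m,u]})$. Let $I_F(t,s)$ be the information between any set of readings up to time $t$ that includes $F_t$, and any set from time $T$ onward that includes $F_T$.

**Proposition.** *For fixed $s>m$ there is a constant $C$, depending also on $s$ and $m$, such that for all $t>m$,*

$$h(Y_{t-m})-C\le I_F(t,s)\le I_{\rm pred}(t,s-m). \tag{9}$$

*Proof.* The upper bound is the data processing inequality. For the lower bound we show that each of $F_t$ and $F_T$ locates $y=Y_{t-m}$ with bounded mean error.

Put $w=s+m$, $\hat B_u=B_{t-m+u}-B_{t-m}$, and $M=\max_{u\le w}|\hat B_u|$. The difference $D_u=Y_{t-m+u}-\Phi_u(y)$ satisfies $dD=\kappa D\,du+d\hat B$ with $\kappa\le L$. Hence

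$$D_u=\hat B_u+\int_0^u\kappa_v\,e^{\int_v^u\kappa}\hat B_v\,dv,\qquad |D_u|\le2e^{Lw}M, \tag{10}$$

where the bound uses $|\kappa|\le2L-\kappa$.

Let $y_1=e^w$ and $M'=2e^{2Lw}M$. For $z\ge y_1$ and $u\le w$, Eq. (7) gives $\partial_z\Phi_u(z)\ge e^{-Lw}$. The path of $Y$ therefore lies below the noiseless path from $\max(y,y_1)+M'$. If $y-M'\ge y_1$, it also lies above the noiseless path from $y-M'$.

Let $f(z)$ be the reading at time $t$ produced by the noiseless path from $z$. It is strictly decreasing in $z$. So $U=\inf\{z\ge y_1:f(z)\le F_t\}$ satisfies $|U-y|\le y_1+M'$. The same construction works for $F_T$.

An integer variable with bounded mean modulus has bounded discrete entropy $H$. Thus $H(\lfloor y\rfloor\,|\,F_t)$ and $H(\lfloor y\rfloor\,|\,F_T)$ are bounded. Finally,

$$I[F_t;F_T]\ge H(\lfloor y\rfloor)-H(\lfloor y\rfloor\,|\,F_t)-H(\lfloor y\rfloor\,|\,F_T),$$

and $H(\lfloor y\rfloor)\ge h(y)$. ∎

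In Section 5 we will see that the two sides of Eq. (9) differ by a bounded amount.

## 4 Solving the model

Our goal in this section is $h(Y_T)$ in the critical limit. We need two lemmas.

For smooth densities, the first follows from de Bruijn's identity and Stam's inequality [9]. Our drift is singular, so we give a pathwise proof. It combines the stratification method [10] with a change of variables in the spirit of Rioul [11].

**Lemma 1.** *Suppose $\mathbb E|b'(Y_v)|$ is integrable on $[t_1,T]$, and let $\Lambda(u)=\int_u^T\mathbb E\,b'(Y_v)\,dv$. Then*

$$h(Y_T|Y_{t_1})\ge\frac12\log\Big(2\pi e\int_{t_1}^Te^{2\Lambda(u)}du\Big). \tag{11}$$

*Proof.* Let $k=e^{\Lambda}/\|e^\Lambda\|_2$ on $[t_1,T]$, and $k=0$ elsewhere. The standard normal variable $\xi=\int k\,dB$ is independent of the path $\tilde B_u=B_u-\xi\int_0^uk$, and $\tilde B$ determines $Y_{t_1}$.

For fixed $\tilde B$, Eq. (6) is an ordinary integral equation with parameter $\xi$. For almost every $\tilde B$ its solution stays in $(0,\infty)$ for almost every $\xi$, and hence for all $\xi$ by comparison. Differentiating in the parameter gives

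$$\partial_\xi Y_T=\int_{t_1}^Tk(u)\exp\Big(\int_u^Tb'(Y_v)\,dv\Big)du>0 .$$

Conditioning reduces entropy, so

$$h(Y_T|Y_{t_1})\ge h(Y_T|\tilde B)=\tfrac12\log2\pi e+\mathbb E\log\partial_\xi Y_T .$$

Jensen's inequality for the probability density $k^2$ bounds the last term from below by $\int k^2(\Lambda-\log k)\,du=\log\|e^\Lambda\|_2$. ∎

**Lemma 2.** *Let $Z_j\to Z$ in law with $\sup_j\mathbb E|Z_j|<\infty$. Then $\limsup h(Z_j)\le h(Z)$. If also $(A_j,Z_j)\to(A,Z)$ in law and $h(Z_j|A_j)$ is bounded below, then*

$$\liminf h(Z_j)\ge I[A;Z]+\liminf h(Z_j|A_j). \tag{12}$$

*Proof.* Relative entropy is jointly lower semicontinuous under weak convergence [12]. With $p_*$ the Cauchy density, $h(Z_j)=-\mathbb E\log p_*(Z_j)-D_{\rm KL}(Z_j\|p_*)$. The first term converges by uniform integrability, which gives the first claim. The second follows from $h(Z_j)=I[A_j;Z_j]+h(Z_j|A_j)$. ∎

**Strong noise, $2<\alpha\le4$.** Here $a\le-1$. For $\alpha<4$ put $\nu=n$. For $\alpha=4$ the last term of $b$ merges with the first. Then $Y$ itself has the form (8), with dimension $\nu=n+2c=3+\sigma^{-2}$, and we take $\rho=Y$. Appendix A proves that

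$$\mathbb E|b'(Y_u)-\lambda|\le\frac{C}{\Delta^2(u)}\quad(u\ge1),\qquad \frac{\mathbb E(Y_u-\rho_u)^2}{\Delta^2(u)}\to0\quad\text{as }\ell(u)\to\infty. \tag{13}$$

Fix $0<\epsilon<1/2$ and define $t_1$ by $\theta(t_1)=(1-\epsilon)\theta(T)$. Then $\ell(t_1)\to\infty$ in the critical limit. By Eqs. (8), (13) and Brownian scaling, the pair

$$(A,Z)=\theta(T)^{-1/2}\big(e^{-\lambda t_1}Y_{t_1},\,e^{-\lambda T}Y_T\big)$$

has bounded second moments and converges in law to $(\varrho_{1-\epsilon},\varrho_1)$. The limiting Bessel process has dimension $\nu$ and starts at zero, so $\varrho_1$ is a chi variable $\chi_\nu$.

Because $\Delta^{-2}=\theta'/\theta$, Eq. (13) gives $\Lambda(u)\ge\lambda(T-u)-C\epsilon$ on $[t_1,T]$. Lemma 1 then yields $h(Z|A)\ge\frac12\log(2\pi e\epsilon)-C\epsilon$.

The Bessel drift is decreasing, so the variance of $\varrho_1$ given $\varrho_{1-\epsilon}$ is at most $\epsilon$. Hence $I[\varrho_{1-\epsilon};\varrho_1]\ge h(\chi_\nu)-\frac12\log(2\pi e\epsilon)$. By Lemma 2, all limit points of $h(Z)$ lie between $h(\chi_\nu)-C\epsilon$ and $h(\chi_\nu)$. Since $Z=Y_T/\Delta(T)$ and $\epsilon$ is arbitrary,

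$$h(Y_T)=\log\Delta(T)+h(\chi_\nu)+o(1). \tag{14}$$

**Weak noise, $\alpha>4$.** Now the cubic drift dominates. It becomes linear in the variable $R=X^{-2}$. With $\gamma=(\alpha-6)/4>-1/2$,

$$dR=\big(2+2\tau R+6\sigma^2R^{-1-2\gamma}\big)dt+g(R)\,dB,\qquad g(R)=\sqrt8\,\sigma R^{-\gamma}. \tag{15}$$

Note that $Y\propto R^{1+\gamma}$, $dR/dY=g(R)$, and $1/\beta=2+2\gamma$. At $\sigma=0$ the solution is

$$r_t=x_0^{-2}e^{2\tau t}+\frac{e^{2\tau t}-1}{\tau}. \tag{16}$$

For small $\tau_0$ it is increasing and at least $\ell(t)/2$. It is at least $2t$ if $\tau\ge0$, and at most $1/|\tau|$ if $\tau<0$. Variation of constants gives

$$\Theta_\tau(t)\equiv e^{-2\tau t}(R_t-r_t)=\int_0^te^{-2\tau u}\big[6\sigma^2R_u^{-1-2\gamma}du+g(R_u)\,dB_u\big]. \tag{17}$$

We define

$$Q(t_1,T)=\int_{t_1}^Te^{-4\tau u}g(r_u)^2du,\qquad V(T)=\int_0^Te^{4\tau(T-u)}\Big(\frac{r_T}{r_u}\Big)^{2\gamma}du, \tag{18}$$

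and write $Q(T)=Q(0,T)$. Thus $V(T)=e^{4\tau T}Q(T)/g(r_T)^2$.

Appendix B proves that, uniformly in $u\ge0$ and $\tau$,

$$\mathbb E(R_u/r_u)^k\le C\qquad(-2-2\gamma\le k\le1), \tag{19}$$

and that

$$\omega(l)\equiv\sup_{(u,\tau):\,\ell(u)\ge l}\mathbb E\Big[\Big|\log\frac{R_u}{r_u}\Big|+\Big(\frac{g(R_u)}{g(r_u)}-1\Big)^2\Big]\to0\quad\text{as }l\to\infty. \tag{20}$$

The errors on an interval $[t_1,T]$ are controlled by $\varepsilon=\omega(\ell(t_1))+K$, where

$$K=\int_{t_1}^Tr_u^{-2-2\gamma}du\le Ct_1^{-1-2\gamma}+C\,\mathbf 1_{\tau<0}\,|\tau|^{2+2\gamma}(T-t_1). \tag{21}$$

First, let $G=\int_{t_1}^Te^{-2\tau u}g(r_u)\,dB_u$. It is Gaussian with variance $Q(t_1,T)$ and independent of $Y_{t_1}$. By Eq. (19) and the Cauchy–Schwarz inequality, the drift in Eq. (17) contributes at most $C\sqrt{KQ(t_1,T)}$ in mean on this interval. The Itô isometry and Eq. (20) control the stochastic integral. Therefore

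$$\mathbb E\big|\Theta_\tau(T)-\Theta_\tau(t_1)-G\big|\le C\sqrt{\varepsilon\,Q(t_1,T)}. \tag{22}$$

Second, we have the identities

$$b'(Y)=2\tau+\gamma\Big(2\tau+\frac2R\Big)-\frac{n-1}{2Y^2},\qquad \frac{d}{du}\mathbb E\log R_u=\mathbb E\Big[2\tau+\frac2{R_u}+2\sigma^2R_u^{-2-2\gamma}\Big].$$

Together with Eqs. (19) and (20), they give

$$\Lambda(u)=2\tau(T-u)+\gamma\log(r_T/r_u)+O(\varepsilon),\qquad t_1\le u\le T. \tag{23}$$

The change of variables from $Y_T$ to $\Theta_\tau(T)$ adds $\mathbb E\log g(R_T)-2\tau T$ to the entropy. Lemma 1 thus implies

$$h\big(\Theta_\tau(T)\,|\,Y_{t_1}\big)\ge\tfrac12\log\big(2\pi e\,Q(t_1,T)\big)-C\varepsilon. \tag{24}$$

For $\alpha>8$ and $\tau=0$, both integrals in Eq. (17) converge in mean as $t\to\infty$, by Eq. (19). We denote the limits of $\Theta_0(t)$ and $Q(t)$ at $\tau=0$ by

$$\Theta=\lim_{t\to\infty}\big(X_t^{-2}-x_0^{-2}-2t\big),\qquad Q_*=\frac{8\sigma^2x_0^{\alpha-8}}{\alpha-8}. \tag{25}$$

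In this regime the critical trajectory follows the noiseless one with a frozen random time shift $\Theta/2$. With $N$ a standard normal variable independent of $\Theta$, define

$$\delta(q)=\begin{cases}0,&4<\alpha\le8,\\[2pt] h\big(\Theta+\sqrt{(q-Q_*)_+}\,N\big)-\frac12\log(2\pi eq),&\alpha>8.\end{cases} \tag{26}$$

In Appendix C we deduce from Eqs. (22) and (24) that $h(\Theta_\tau(T))=\frac12\log(2\pi eQ(T))+\delta(Q(T))+o(1)$. We also show there that $h(\Theta)$ is finite, that $\delta(Q(T))$ stays bounded, and that $\delta(\infty)=0$. Changing variables back with the help of Eq. (20), we obtain

$$h(Y_T)=\tfrac12\log\big(2\pi eV(T)\big)+\delta(Q(T))+o(1). \tag{27}$$

## 5 Predictive information for the model

It remains to evaluate the conditional entropy across the gap. We claim that for $t\ge1$ and $s\le\ell=\ell(t)$,

$$h(Y_T|Y_t)=\tfrac12\log(2\pi es)+O(s/\ell). \tag{28}$$

Equations (13) and (19) give $\mathbb E|b'(Y_u)|\le C/\ell$ for $u\ge t$. The lower bound in Eq. (28) then follows from Lemma 1.

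For the upper bound, condition on $Y_t=y$. If $a\le0$, every chord of $b$ has slope at most $\lambda$. If $0<a<1$, concavity of $y^a$ shows that a chord with one end at $\Phi_u(y)$ has slope at most $\lambda+c\Phi_u(y)^{a-1}$. In both cases the slope is at most $\kappa=|\lambda|+C\,\mathbf 1_{a>0}\,y^{a-1}$ for $u\le s$. Itô's formula and Gronwall's inequality give

$$\mathbb E\big[(Y_T-\Phi_s(y))^2\,\big|\,Y_t=y\big]\le se^{2\kappa s}.$$

The conditional entropy is thus at most $\frac12\log(2\pi es)+\kappa s$. When $a>0$, Eq. (19) gives $\mathbb EY_t^{a-1}\propto\mathbb ER_t^{-1}\le C/\ell$. Averaging over $y$ proves Eq. (28).

Subtracting Eq. (28) from Eqs. (14) and (27) gives our main result.

**Theorem.** *Fix $\alpha>2$, $\sigma>0$ and $x_0>0$. Let $t\to\infty$ and $\tau\to0$ in any manner, with $s/\ell(t)\to0$. Then*

$$I_{\rm pred}(t,s)=o(1)+\begin{cases}\dfrac12\log\dfrac{e^{(\alpha-2)\tau T}-1}{(\alpha-2)\tau s}+c_\nu,&2<\alpha\le4,\\[10pt] \dfrac12\log\dfrac{V(T)}{s},&4<\alpha\le8,\\[10pt] \dfrac12\log\dfrac{V(T)}{s}+\delta(Q(T)),&\alpha>8.\end{cases} \tag{29}$$

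*Here $V$, $Q$ and $\delta$ are given by Eqs. (18) and (26). The dimension is $\nu=2(\alpha-1)/(\alpha-2)$ for $\alpha<4$ and $\nu=3+\sigma^{-2}$ for $\alpha=4$. With $\psi$ the digamma function,*

$$c_\nu=h(\chi_\nu)-\tfrac12\log2\pi e=\log\Gamma(\nu/2)+\tfrac{\nu-1}{2}\big[1-\psi(\nu/2)\big]-\tfrac12\log4\pi. \tag{30}$$

**At the transition.** For $\tau=0$ we have $r_u=x_0^{-2}+2u$, and the integrals are elementary. Up to $o(1)$,

$$I_{\rm pred}(t,s)=\begin{cases}\frac12\log(t/s)+c_\nu,&2<\alpha\le4,\\[3pt] \frac12\log(t/s)+\frac12\log\frac{2}{8-\alpha},&4<\alpha<8,\\[3pt] \frac12\log(t/s)+\frac12\log\log t,&\alpha=8,\\[3pt] \frac{\alpha-6}{4}\log(2t)+h(\Theta)-\frac12\log(16\pi e\sigma^2s),&\alpha>8.\end{cases} \tag{31}$$

The first line disagrees with the coefficient $n>3$ of Ref. [4], and the difference can be traced. That work writes the information as $n\log[\Delta(T)/\Delta(s)]$ plus two averages, which it takes to be bounded. One of them is the average logarithm of

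$$\int_{-1}^1(1-\mu^2)^{(n-3)/2}\exp\Big(-\frac{y^2+z^2-2yz\mu}{2\Delta^2(s)}\Big)d\mu ,$$

where $y$ and $z$ are of order $\Delta(T)$ and $y-z$ is of order $\Delta(s)$. The integral is dominated by $\mu\approx1$ and is of order $[yz/\Delta^2(s)]^{-(n-1)/2}$. It therefore contributes $-(n-1)\log[\Delta(T)/\Delta(s)]$, which cancels all but one unit of the prefactor. The remaining factor of two comes from the square root in $\Delta$.

**Near the transition.** Fix $s$. The error in Eq. (29) is uniform, so we may send $t\to\infty$ at any sufficiently small fixed $\tau$. For $\tau>0$ this gives

$$I_{\rm pred}=\tfrac12(\alpha-2)\tau t+O(1).$$

This linear term is part of the mutual information and does not cancel, contrary to the suggestion in Ref. [4]. For $\tau<0$ the information stays bounded. As $\tau\uparrow0$, its upper and lower long-time limits both equal, up to $o(1)$,

$$\frac12\log\frac1{(\alpha-2)|\tau|s}+c_\nu\quad(\alpha\le4),\qquad \frac12\log\frac1{4|\tau|s}\quad(\alpha>4). \tag{32}$$

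For $\alpha>8$, the coefficient $1/2$ in Eq. (32) is smaller than the coefficient $\gamma$ in Eq. (31). The crossover reconciles the two through an overshoot. Let $\tau<0$. For $t\le1/|\tau|$, $Q$ is of order one and $I_{\rm pred}=\gamma\log t+O(1)$. For $t\ge1/|\tau|$, $Q$ is of order $1+|\tau|^{2\gamma-1}e^{4|\tau|t}$, so

$$I_{\rm pred}(t,s)=\tfrac12\log\Big(|\tau|^{-2\gamma}e^{-4|\tau|t}+|\tau|^{-1}\Big)+O(1). \tag{33}$$

The information thus peaks above its long-time value by $\frac{\alpha-8}{4}\log(1/|\tau|)+O(1)$. It then falls at rate $2|\tau|$ and levels off at $t\approx\frac{\alpha-8}{8|\tau|}\log(1/|\tau|)$. The overshoot is information about the frozen time shift, which is erased as the system settles into the active state.

**Filtered observations.** Both $\Delta^2$ and $V$ solve equations $v'=1+2\kappa(t)v$ with bounded $\kappa$. Their logarithms therefore change by $O(1)$ under bounded shifts of a large time. Equations (9), (14), (27) and (29) now show that, for every monotone filter and fixed $s>m$,

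$$I_F(t,s)=I_{\rm pred}(t,s)+O(1)$$

in the critical limit. All the divergent terms above can be recovered from just two filtered readings.

## 6 Discussion

Our results support the proposal of Ref. [4] that predictive information detects this transition. Near $\tau=0$ it is bounded in the active phase, logarithmic at the critical point, and linear in the absorbing phase. Its growth rate, $\frac12(\alpha-2)\max(\tau,0)$, behaves as a conventional order parameter.

The critical coefficient is more universal than previously thought. It equals $1/2$ for all $2<\alpha\le8$, even though the limiting fluctuations change from chi-distributed to Gaussian at $\alpha=4$. It changes only when the early noise, amplified by the flow, outweighs the noise accumulated later. For $\alpha>8$, aging at the critical point and approaching it through long-time states then give different coefficients.

We have not treated $\alpha\le2$, obtained a rate for the $o(1)$ error, or found a closed form for $h(\Theta)$. The result on filters assumes that readings have unlimited resolution. The extension to spatially extended systems remains open.

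## Appendix A: Moment bounds for strong noise

We will twice use the following *averaging principle*. Suppose $f(u)$ is bounded and tends to zero as $\ell(u)\to\infty$. Then, for fixed $k$, its average over $[0,t]$ with weight $e^{-k\tau u}$ tends to zero as $\ell(t)\to\infty$. The reason is that the total weight diverges, while any fixed initial interval has bounded weight.

The variable $\rho_u/\Delta(u)$ has a noncentral chi distribution, which is stochastically larger than $\chi_\nu$. Hence

$$\mathbb EY_u^{-k}\le C_k\Delta(u)^{-k},\qquad0<k<\nu. \tag{34}$$

Taking $k=2$ proves Eq. (13) for $\alpha=4$.

Now let $\alpha<4$, so that $a-1<-2$. For every $p>0$, the generator $\mathcal L$ of Eq. (6) satisfies

$$\mathcal Ly^{-p}=-p\,y^{-p}\Big[\lambda+cy^{a-1}+\frac{n-2-p}{2y^2}\Big]\le C_p-y^{-p}.$$

By localization and Fatou's lemma, all negative moments of $Y_u$ are bounded uniformly in $u$ and $\tau$. Choose $2<k<\min(n,1-a)$. Hölder interpolation between Eq. (34) and a sufficiently high negative moment gives $\mathbb EY_u^{a-1}\le C\Delta(u)^{-2}$ for $u\ge1$. This proves the first part of Eq. (13).

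It also follows that $\mathbb EY_u^{1+a}$ is bounded and tends to zero as $\ell(u)\to\infty$. Since $Y\ge\rho\ge0$, Itô's formula gives

$$\mathbb E(Y_t-\rho_t)^2\le\mathbb E(Y_t^2-\rho_t^2)=2c\int_0^te^{2\lambda(t-u)}\,\mathbb EY_u^{1+a}\,du .$$

The weight integrates to $\Delta^2(t)$, so the averaging principle proves the second part.

## Appendix B: Moment bounds for weak noise

Here $-1<a<1$. Let $\phi(y)=(A+y^2)^{-1}$, with $A\ge1$ so large that $4y^2\phi\le1+cy^{1+a}$ for all $y$. Take $\tau_0$ so small that $2|\lambda|A\le1/2$. Then, for some $c_1>0$,

$$\mathcal L\phi=-2\lambda\phi-\phi^2\big(n+2cy^{1+a}-4y^2\phi-2\lambda A\big)\le-2\lambda\phi-c_1\phi^{1+\beta}.$$

By Jensen's inequality, $z(t)=[\mathbb E\phi(Y_t)]^{-\beta}$ obeys $z'\ge2\tau z+\beta c_1$. Comparison with $r'=2\tau r+2$ gives $\mathbb E\phi(Y_t)\le Cr_t^{-1/\beta}$.

We next remove the cutoff $A$. For a Bessel process started at $y$, $\varrho_v^2/v$ is chi-square with $n+2J$ degrees of freedom, where $J$ is Poisson with mean $y^2/2v$. Hence

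$$\mathbb E\varrho_v^{-2}=v^{-1}\,\mathbb E(n-2+2J)^{-1}\le\frac{C}{v+y^2}.$$

Comparing $Y$ with $\rho$ on $[0,1]$ bounds $\mathbb EY_t^{-2}$ for $t\le1$. For $t\ge1$, the same comparison on $[t-1,t]$ gives

$$\mathbb EY_t^{-2}\le C\,\mathbb E\phi(Y_{t-1})\le Cr_t^{-1/\beta}.$$

This is Eq. (19) for $k=-2-2\gamma$, and Jensen's inequality extends it to $-2-2\gamma\le k\le0$.

In particular, $\mathbb ER_u^{-1-2\gamma}\le C$. Equation (17), with localization, then gives

$$\mathbb ER_t\le r_t+C\int_0^te^{2\tau(t-u)}du\le Cr_t .$$

This completes the proof of Eq. (19).

To prove Eq. (20), set

$$\eta=\frac1{r_t}\int_0^te^{2\tau(t-u)}r_u^{-1-2\gamma}du .$$

Since $r_t\ge2\int_0^te^{2\tau(t-u)}du$, the averaging principle shows that $\eta\to0$ in the critical limit. Equations (17) and (19), the Itô isometry, and the inequality $e^{2\tau(t-u)}\le r_t/r_u$ give

$$\mathbb E|R_t/r_t-1|\le C(\eta+\sqrt\eta).$$

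The exponents $0$, $-\gamma$ and $-2\gamma$ lie strictly inside the range in Eq. (19). The quantities averaged in Eq. (20) are therefore uniformly integrable, and Eq. (20) follows.

## Appendix C: The entropy limit for weak noise

It suffices to consider sequences $(T,\tau)$ in the critical limit along which $Q(T)$ tends to some $q\in(0,\infty]$. Write $Q_0$ for $Q$ at $\tau=0$. Since $Q(j)\to Q_0(j)$ for fixed $j$, we have $q\ge Q_0(\infty)$. So $q$ can be finite only for $\alpha>8$, and then $q\ge Q_*$.

For $\tau<0$ put $t_*=|\tau|^{-1}\log^2|\tau|$. Because $x_0^{-2}\le r_u\le1/|\tau|$, for $u\ge1$ we have

$$|\tau|^Ce^{4|\tau|u}\le Q(u)\le|\tau|^{-C}e^{4|\tau|u},\qquad \mathbb E|\Theta_\tau(u)|\le|\tau|^{-C}e^{2|\tau|u}. \tag{35}$$

By Eq. (21), an interval of length at most $2t_*$ has $K\le Ct_1^{-1-2\gamma}+o(1)$. For $\tau\ge0$ this holds on an interval of any length.

**The case $q=\infty$.** We choose $t_1\to\infty$ such that

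$$\varepsilon\to0,\qquad \mathbb E|\Theta_\tau(t_1)|+\sqrt{Q(t_1)}=o\big(\sqrt{Q(T)}\big).$$

If $\tau<0$ and $T\ge2t_*$, Eq. (35) shows that $t_1=T-t_*$ works. Otherwise any sufficiently slowly growing $t_1$ works, because $\mathbb E|\Theta_\tau(t_1)|$ and $Q(t_1)$ are bounded by functions of $t_1$ alone.

By Eq. (22), $\Theta_\tau(T)/\sqrt{Q(T)}$ differs from a standard normal variable by $o(1)$ in mean. Lemma 2 bounds its entropy from above, and Eq. (24) bounds it from below. Hence

$$h(\Theta_\tau(T))=\tfrac12\log(2\pi eQ(T))+o(1).$$

**The case $q<\infty$.** By Eq. (35), eventually either $\tau\ge0$ or $T<2t_*$. For a fixed integer $t_1=j$, we thus have

$$\limsup\varepsilon\le\varepsilon_j\equiv\omega(j)+Cj^{-1-2\gamma},\qquad Q(j,T)\to q_j\equiv q-Q_0(j)>0 .$$

Also $\Theta_\tau(j)\to\Theta_0(j)$ almost surely, since solutions of Eq. (6) depend continuously on $\lambda$. By Eq. (22), $\mathbb E|\Theta_\tau(T)|$ is bounded.

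Pass to a subsequence along which, for every $j$, the triple $(\Theta_\tau(j),G,\Theta_\tau(T))$ converges in law to $(A_j,\sqrt{q_j}N_j,Z)$. Here $A_j$ has the law of $\Theta_0(j)$, and $N_j$ is standard normal and independent of $A_j$. Equation (22) and Fatou's lemma give

$$\mathbb E\big|Z-A_j-\sqrt{q_j}N_j\big|\le C\sqrt{\varepsilon_jq_j}. \tag{36}$$

Letting $j\to\infty$ shows that $Z$ has the law of $\Theta+\sqrt{q-Q_*}\,N$.

Lemma 2 gives $\limsup h(\Theta_\tau(T))\le h(Z)$. Together with Eq. (24), this shows that $h(Z)$ is finite. Taking $\tau=0$ shows in particular that $h(\Theta)$ is finite.

For the reverse inequality we use Eqs. (12) and (24), and the bound $I[A_j;Z]\ge h(Z)-h(Z-A_j)$. They give

$$\liminf h(\Theta_\tau(T))\ge h(Z)-\Big[h\Big(\frac{Z-A_j}{\sqrt{q_j}}\Big)-\tfrac12\log2\pi e\Big]-C\varepsilon_j .$$

By Eq. (36) and Lemma 2, the upper limit of the bracket as $j\to\infty$ is at most zero. Thus $h(\Theta_\tau(T))\to h(Z)$.

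**Properties of $\delta$.** The function $v\mapsto h(\Theta+\sqrt vN)$ is upper semicontinuous by Lemma 2. It is lower semicontinuous at $v>0$ by Eq. (12) with $A=\Theta$. It is lower semicontinuous at $v=0$ because adding independent noise cannot decrease entropy.

Its excess over $\frac12\log(2\pi ev)$ is nonnegative, and tends to zero as $v\to\infty$ by Lemma 2. So $\delta$ is continuous, tends to zero at infinity, and is bounded on $[Q_*/2,\infty)$, which eventually contains $Q(T)$. Both cases therefore give

$$h(\Theta_\tau(T))=\tfrac12\log(2\pi eQ(T))+\delta(Q(T))+o(1),$$

as used in Eq. (27). ∎
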